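\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ass}{\mathcal{A}_{\mathrm{ss}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cmin}{\mathcal{C}_{\mathrm{min}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ori}{\mathrm{or}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}

\begin{document}

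\title[Central Yang--Mills connections for compact groups]{The connectivity of the space of central Yang--Mills connections for all compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact connectivity, and the first non-zero homotopy group, of the space of central Yang--Mills connections on any principal bundle with compact structure group over a closed surface of non-positive Euler characteristic. The group may be disconnected and the surface may be non-orientable. We also describe the integral homology of this space in a further range of degrees. This extends and completes Ramras's calculation of the connectivity for the unitary groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed, connected surface of Euler characteristic $\chi\le 0$, and let $P\to\Sigma$ be a principal bundle with compact structure group $G$. The Yang--Mills functional attains its minimum on the space $\Cmin(P)$ of \emph{central} Yang--Mills connections, those whose curvature lies in the center of the Lie algebra. For semisimple $G$ these are the flat connections. Since the work of Atiyah and Bott~\cite{AB}, this space has been studied through the map
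$$q\colon \Cmin(P)_{h\G(P)}\longrightarrow B\G(P)\simeq \Map^P(\Sigma,BG),$$
where $\G(P)$ is the gauge group. The homotopy fiber of $q$ is $\Cmin(P)$, so the connectivity of this space measures how close $q$ is to an equivalence.

Ramras~\cite{Ramras} studied this connectivity for $G=U(n)$. Write $[r]_n$ for the least positive integer congruent to $r$ modulo $n$. For a bundle of Chern number $k$ over an orientable surface of genus $g$, he found that it is $2\gcd(n,k)-2$ if $g=1$, and
$$2\min([k]_n,[-k]_n)+2(g-1)(n-1)-2$$
if $g>1$. For a non-orientable surface whose double cover has genus $\tilde g\ge2$ he obtained $2n\tilde g-3\tilde g-1$, provided $n\ge 9$, and he also treated the Klein bottle. His argument requires that no Yang--Mills stratum have codimension one more than the minimum, which fails for instance when $n=5$ and $\tilde g=2$ or $4$. It does not identify the first non-zero homotopy group.

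In this paper we treat every compact Lie group and every bundle. The group $\pi_1\Sigma$ acts on the Dynkin diagram of $G$, through the monodromy of $P$ and through $-w_0$ on orientation-reversing loops. An orbit $O$ of this action determines a covering $\Sigma_O\to\Sigma$ and a flag variety, of complex dimension $D_O$, whose first Chern class has divisibility $n_O$. Let $2\rho_O$ be the sum of the roots in the corresponding nilradical, let $\rho^\vee$ be half the sum of the positive coroots, and let $z$ be a coweight representing the characteristic class of $P$ (see Section~\ref{flags}). Set
$$d_O=2\,\big[\langle 2\rho_O,\;z+\chi\rho^\vee\rangle\big]_{n_O}-\chi D_O,\qquad d=\min_O d_O .$$
We prove (Theorem~\ref{main}) that $\Cmin(P)$ is precisely $(d-2)$--connected, and that
$$\pi_{d-1}\Cmin(P)\;\cong\bigoplus_{O\,:\,d_O=d}
\begin{cases}\Z/2&\text{if $n_O$ is odd and $\Sigma_O$ is non-orientable,}\\ \Z&\text{otherwise.}\end{cases}$$
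This follows from a description of the integral homology of $\Cmin(P)$ in a range of degrees (Theorem~\ref{homology}). For $U(n)$ we obtain the answer in all ranks over non-orientable surfaces (Corollary~\ref{unitary}). Ramras notes that his argument leaves open whether $q$ fails to be injective on $\pi_{d-1}$ or surjective on $\pi_d$. Corollary~\ref{gauge} settles this for orientable surfaces of genus at least $3$, and for most bundles in genus $2$. As in~\cite{Ramras}, we do not treat $S^2$ and $\mathbb{R}P^2$, where $\Cmin(P)$ is a finite union of gauge orbits.

For connected $G$ and orientable $\Sigma$, the numbers $d_O$ are among the codimensions of strata computed in~\cite[Section 10]{AB}. Cohen, Galatius and Kitchloo~\cite{CGK} used those to bound the connectivity from below. In genus one the minimally unstable strata were studied by Friedman and Morgan~\cite{FM1,FM2} and by Helmke and Slodowy~\cite{HS}. Over non-orientable surfaces, Ho and Liu~\cite{HL1,HL2} described the strata for the connected classical groups, and Ho, Liu and Ramras~\cite{HLR} studied the orientability of their normal bundles for $U(n)$ and $SU(n)$.

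Instead of adding strata one at a time, we parametrize the unstable locus by pairs consisting of a connection and a destabilizing parabolic reduction. We work on the orientation double cover, whose deck transformation has no fixed points. Degrees of invariant bundles are then even, so every degeneration of such a pair costs at least two in codimension. Hence strata of codimensions $d$ and $d+1$ cannot cancel. This way of arguing is borrowed from the pseudocycles of Gromov--Witten theory~\cite{MS}, and our compactness lemma is the usual device of letting a subbundle degenerate to a subsheaf, as in the compactifications of Laumon and Drinfeld.

Section~\ref{flags} deals with the topology of parabolic reductions, and Section~\ref{unstable} with their holomorphic properties. The main theorems are proved in Section~\ref{conn} and evaluated in Section~\ref{explicit}.

\section{Flag bundles and their sections}\label{flags}

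Fix a metric on $\Sigma$, and let $M\to\Sigma$ be the orientation double cover. It is a Riemann surface, with two components if $\Sigma$ is orientable, and its deck transformation $\tau$ is anti-holomorphic. We write $\ori$ for the orientation local system of $\Sigma$.

A \emph{Real bundle} is a complex vector bundle $W\to M$ with an anti-linear involution covering $\tau$. Its total degree is even, since the zeros of a generic invariant section of $\det W$ come in pairs. By Riemann--Roch, an invariant $\dbar$--operator on $W$, acting on invariant sections, has real index
\begin{equation}\label{RR}
\deg W+\chi\cdot\operatorname{rank}W .
\end{equation}

Let $\fg$ be the commutator subalgebra of the Lie algebra of $G$. We assume $\fg\neq0$, since otherwise $\Cmin(P)$ is an affine space. Put $\fa=P\times_G\fg$, and let $V$ be the pullback of $\fa\otimes\C$ to $M$. Complex conjugation makes $V$ a Real bundle.

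Let $\Delta$ be the set of simple roots of $\fg$, and let $\iota=-w_0$, a central element of the group $\Aut(\Delta)$ of diagram automorphisms. A pinning gives a splitting $\Aut(\fg)=\Int(\fg)\rtimes\Aut(\Delta)$. So $\fa$ determines a homomorphism $\varphi\colon\pi_1\Sigma\to\Aut(\Delta)$, and there is a flat bundle of Lie algebras $\fa_\varphi$ with holonomy $\varphi$. As $\Int(\fg)$ is connected, $\fa$ and $\fa_\varphi$ are isomorphic off a disc, and $\fa$ is obtained from $\fa_\varphi$ by regluing the disc along a loop in $\Int(\fg)$. Fix a coweight $z$ representing this loop. If $G$ is connected, then $\varphi$ is trivial and $z$ represents the usual class of $\fa$ in $H^2(\Sigma;\pi_1\Int(\fg))$.

Let $\pi_1\Sigma$ act on $\Delta$ by
$$\gamma\cdot\alpha=\varphi(\gamma)\,\iota^{w_1(\gamma)}\alpha .$$
The letter $O$ always denotes an orbit of this action, and $f\colon\Sigma_O\to\Sigma$ is the corresponding connected covering. For $I\subset\Delta$, consider the positive roots which involve some element of $I$. Let $D_I$ be their number and $2\rho_I$ their sum. By symmetry,
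$$2\rho_O=n_O\varpi_O,\qquad \varpi_O=\sum_{\alpha\in O}\varpi_\alpha,$$
where the $\varpi_\alpha$ are the fundamental weights and $n_O\ge2$ is an integer. Table~\ref{data} lists these numbers for simple $\fg$.

\begin{definition}\label{def}
We set
$$e_O=\big[\langle2\rho_O,z+\chi\rho^\vee\rangle\big]_{n_O},\qquad d_O=2e_O-\chi D_O,\qquad d=\min_O d_O .$$
\end{definition}

Note that $d\ge2$. Reversing the sense of the regluing replaces $z$ by $-z$. This only interchanges the orbits $O$ and $\iota O$, because $w_0z-z$ lies in the coroot lattice.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\small
\begin{tabular}{l|l}
Type & $(n_O,D_O)$\\ \hline
$A_{n-1}$ & $\{i\}$: $(n,\,i(n-i))$;\quad $\{i,n-i\}$, $i<n/2$: $(n-i,\,i(2n-3i))$\\
$B_m$ & $\{i\}$, $i<m$: $(2m-i,\,i(4m+1-3i)/2)$;\quad $\{m\}$: $(2m,\,m(m+1)/2)$\\
$C_m$ & $\{i\}$: $(2m+1-i,\,i(4m+1-3i)/2)$\\
$D_m$ & $\{i\}$, $i\le m-2$: $(2m-1-i,\,i(4m-1-3i)/2)$;\\
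 & $\{m-1\},\{m\}$: $(2m-2,\,m(m-1)/2)$;\\
 & $\{m-1,m\}$: $(m,\,(m-1)(m+2)/2)$;\quad $\{1,3,4\}$ in $D_4$: $(3,11)$\\
$G_2$ & $(5,5),(3,5)$\\
$F_4$ & $(8,15),(5,20),(7,20),(11,15)$\\
$E_6$ & $(12,16),(11,21),(9,25),(7,29),(9,25),(12,16)$;\\
 & $\{1,6\}$: $(8,24)$;\quad $\{3,5\}$: $(5,31)$\\
$E_7$ & $(17,33),(14,42),(11,47),(8,53),(10,50),(13,42),(18,27)$\\
$E_8$ & $(23,78),(17,92),(13,98),(9,106),(11,104),(14,97),(19,83),(29,57)$
\end{tabular}
\medskip
\caption{The possible orbits, up to triality. Unlabeled entries are single nodes in Bourbaki's order.}\label{data}
\end{table}

The \emph{type} of a parabolic subalgebra is the set of simple roots which are not roots of its Levi factor. Conjugation with respect to the compact form takes a parabolic to an opposite one, so it acts on types by $\iota$. The types of $\tau$--invariant parabolic subbundles of $V$ are therefore the unions of orbits $I\subset\Delta$.

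For such an $I$, divide the bundle of parabolics of type $I$ in $V$ by $\tau$. The result is a bundle of flag varieties $F_I\to\Sigma$. Let $\Gamma_I$ be the Hilbert manifold of its $L^2_2$ sections. A section $s\in\Gamma_I$ is the same thing as an invariant parabolic subbundle $\fp_s\subset V$. Its nilradical $\fu_s$ is a Real bundle of rank $D_I$, dual to the vertical tangent bundle $V/\fp_s$ along $s$. We define
$$e(s)=\tfrac12\deg\fu_s\in\Z .$$

The fiber of $F_O$ is simply connected. Its $\pi_2$ has a basis of Schubert curves indexed by $O$, and the first Chern class takes the value $n_O$ on each of them. Monodromy permutes these curves, reversing their orientations along orientation-reversing loops. So the groups $\pi_2$ form the local system $\Pi=f_*\Z\otimes\ori$, and Poincar\'e duality gives
\begin{equation}\label{PD}
H^j(\Sigma;\Pi)\cong H_{2-j}(\Sigma_O;\Z).
\end{equation}

\begin{lemma}\label{components}
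The function $e$ is a bijection from $\pi_0\Gamma_O$ onto $e_O+n_O\Z$.
\end{lemma}

\begin{proof}
By obstruction theory, $\pi_0\Gamma_O$ is a torsor under $H^2(\Sigma;\Pi)=\Z$. A generator modifies a section on a small disc by a Schubert curve, which changes $e$ by $\pm n_O$. It remains to compute $e$ modulo $n_O$ for one section.

The pinning provides a principal subalgebra $\mathfrak{su}(2)\subset\fg$, fixed pointwise by $\Aut(\Delta)$, whose coroot is $2\rho^\vee$. Thus $\fa_\varphi$ contains the trivial bundle $\Sigma\times\mathfrak{su}(2)$. For a unit vector $v\in\mathfrak{su}(2)$, the non-negative eigenspaces of $i\operatorname{ad}v$ span a Borel subalgebra $\fb(v)$, and $\overline{\fb(v)}=\fb(-v)$. As $v$ ranges over $S^2$, the nilradicals of the parabolics of type $O$ containing $\fb(v)$ form a bundle of degree $\pm\langle2\rho_O,2\rho^\vee\rangle$.

Let $\nu\colon M\to S^2$ be the Gauss map of an immersion of $\Sigma$ in $\mathbb{R}^3$. It satisfies $\nu\tau=-\nu$ and has total degree $\chi(M)/2=\chi$. So $x\mapsto\fb(\nu(x))$ is an invariant Borel subbundle for $\fa_\varphi$, and the associated section of type $O$ has $e=\pm\chi\langle2\rho_O,\rho^\vee\rangle$. The sign does not matter modulo $n_O$, since $2\rho^\vee$ lies in the coroot lattice.

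Over the regluing disc, this Borel subbundle reduces the structure group to a maximal torus, and we may reglue by the loop $z$ in that torus. The section survives, and $\deg\fu_s$ changes by $\langle2\rho_O,z\rangle$ over each of the two discs in $M$. (This fixes our convention for the sense of the regluing.) Hence $e\equiv e_O \pmod{n_O}$.
\end{proof}

Write $\Gamma_O^+$ for the component on which $e$ takes its least positive value $e_O$. The Real bundles $V/\fp_s$ define a family of $\dbar$--operators on invariant sections, unique up to homotopy. Let $w\in H^1(\Gamma_O^+;\Z/2)$ be the first Stiefel--Whitney class of its index, and let $\Z^w$ be the corresponding local system. The first step in the next proof is a form of the orientability criterion of Georgieva and Zinger~\cite{GZ}; see also~\cite{HLR}.

\begin{lemma}\label{orient}
The class $w$ is non-zero if and only if $n_O$ is odd and $\Sigma_O$ is non-orientable.
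\end{lemma}

\begin{proof}
Let $W$ be a Real bundle over $S^1\times M$. It has a first Chern class in
$$H^2(S^1\times\Sigma;\ori)\cong H_1(S^1\times\Sigma;\Z)=\Z\oplus H_1(\Sigma;\Z).$$
This class determines Real line bundles, being the twisted Euler class of the quotient plane bundle. Write it as $(k,c)$. We claim that
\begin{equation}\label{w1}
\langle w_1(\operatorname{Ind}W),[S^1]\rangle=\langle w_1(\Sigma),c\rangle .
\end{equation}

If $W$ has rank at least two, it has a nowhere zero invariant section for dimension reasons. So we may assume that $W$ is a line bundle. For $x\in\Sigma$, let $\hat x$ be the divisor in $M$ lying over $x$. Tensoring $W$ with $\mathcal O(\hat x)$, for a fixed $x$, raises $k$ by one and adds a complex line bundle to the index. This changes neither side of~\eqref{w1}, so we may assume $k=1$. Then $W_t\cong\mathcal O(\hat x_t)$ for a loop $x_t$ representing $c$. The sequence
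$$0\to\mathcal O\to\mathcal O(\hat x_t)\to TM|_{\hat x_t}\to0$$
shows that $\operatorname{Ind}W$ differs from a constant family by the plane bundle $T_{x_t}\Sigma$. This proves~\eqref{w1}.

Now let $s_t$ be a loop in $\Gamma_O^+$. Its primary difference from the constant loop is a class $\delta\in H^1(\Sigma;\Pi)=H_1(\Sigma_O;\Z)$, by~\eqref{PD}. Every class occurs, since $S^1\times\Sigma$ has dimension three. The vertical Chern class restricts to $n_O$ times the summation map $\Pi\to\ori$. So for $W_t=V/\fp_{s_t}$ we have $c=\pm n_Of_*\delta$. By~\eqref{w1}, $w$ takes the value $n_O\langle w_1(\Sigma_O),\delta\rangle$ on the loop.
\end{proof}

\section{The unstable locus}\label{unstable}

Let $\A$ be the affine space of connections on $\fa$ which preserve the bracket. As in~\cite{Rade}, all connections are of class $L^2_1$. Taking $(0,1)$--parts identifies the translations of $\A$ with the invariant $(0,1)$--forms on $M$ with values in $V$. Each $A\in\A$ makes $V$ into a holomorphic bundle of Lie algebras $V_A$, with holomorphic sections of class $L^2_2$~\cite[Section 14]{AB}. Let $\Ass$ be the set of $A$ for which the vector bundle $V_A$ is semi-stable, and put $Y=\A\setminus\Ass$.

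\begin{proposition}\label{retract}
The space $\Cmin(P)$ is homotopy equivalent to $\Ass$.
\end{proposition}

\begin{proof}
The Lie algebra of $G$ is the orthogonal sum of its center and $\fg$. The space of connections and the Yang--Mills functional split accordingly. On the central factor, the Yang--Mills connections form a non-empty affine subspace, by Hodge theory. So $\Cmin(P)$ is the product of an affine space with the space of flat connections in $\A$.

Daskalopoulos~\cite{Dask} and R{\aa}de~\cite{Rade} proved that, on a Hermitian bundle of degree zero over a compact Riemann surface, the Yang--Mills flow is a deformation retraction from the semi-stable connections onto the flat ones (see also~\cite[Section 4]{RamrasAS}). We apply this to $V$. R{\aa}de's existence and uniqueness theorem holds for all compact structure groups, so the flow commutes with pullback to $M$ and with extension of the structure group. It therefore preserves the closed subspace $\A$, and the retraction restricts to $\Ass$.
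\end{proof}

We say that $s\in\Gamma_O$ \emph{destabilizes} $A$ if $\fp_s$ is holomorphic in $V_A$ and $e(s)>0$. To produce such sections we use the canonical reduction of a principal bundle~\cite[Section 10]{AB}, \cite{BH}, which we now recall.

Let $\xi$ be a holomorphic principal bundle with connected reductive group over a compact connected Riemann surface. Then $\xi$ is semi-stable if and only if $\operatorname{ad}\xi$ is. A reduction of $\xi$ to a parabolic of type $I$ has a slope $\mu$ in the center of the Levi subalgebra, such that the line bundle associated to a character $\lambda$ has degree $\langle\lambda,\mu\rangle$. Exactly one reduction has a semi-stable Levi bundle and satisfies $\langle\alpha,\mu\rangle>0$ for all $\alpha\in I$. The adjoint bundle of this \emph{canonical} reduction is the part of slope $\ge0$ in the Harder--Narasimhan filtration of $\operatorname{ad}\xi$.

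\begin{lemma}\label{canonical}
Let $A\in\A$.
\begin{enumerate}
\item We have $A\in Y$ if and only if some section destabilizes $A$.
\item If $s\in\Gamma_O$ destabilizes $A$ and $\fp_s/\fu_s$ is semi-stable, then $\fp_s$ is the part of slope $\ge0$ in the Harder--Narasimhan filtration of $V_A$. In particular $O$ and $s$ are determined by $A$, and $H^0(V_A/\fp_s)=0$.
\item If $s\in\Gamma_O$ destabilizes $A$ and $\fp_s/\fu_s$ is not semi-stable, then there are an orbit $O'\neq O$ and a holomorphic section $t\in\Gamma_{O\cup O'}$ with $\fp_t\subset\fp_s$ and $e(t)>e(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a finite, connected, regular covering $M'\to\Sigma$ on which $w_1$ and $\varphi$ are trivial. On $M'$, the bundle $V_A$ becomes the adjoint bundle of a principal bundle with connected group. Harder--Narasimhan filtrations are compatible with finite unramified pullback. Deck transformations act holomorphically or anti-holomorphically, preserving degrees, so they preserve these filtrations. They act on $\Delta$ by the action of Section~\ref{flags}.

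(1) A destabilizing section gives a subbundle $\fu_s$ of positive degree in a bundle of degree zero. Conversely, if $A\in Y$, the canonical reduction on $M'$ descends to a holomorphic section of some $F_I$ with $I\ne\emptyset$. Choose an orbit $O\subset I$ and enlarge the parabolic to one of type $O$. On $M'$ its nilradical has degree $\langle2\rho_O,\mu\rangle$, which is positive because $\mu$ is dominant and positive on $O$.

(2) The slope $\mu$ of $s$ on $M'$ is invariant under the deck group. So $\langle\alpha,\mu\rangle$ is the same for all $\alpha\in O$, and it vanishes for the other simple roots. Since $e(s)>0$, the common value is positive, and $s$ is the canonical reduction.

(3) Apply the argument of (1) to the Levi bundle, whose diagram is $\Delta\setminus O$. This gives an invariant holomorphic parabolic subbundle of $\fp_s/\fu_s$, whose type is an orbit $O'$ and whose nilradical has positive degree. Let $\fp_t$ be its preimage in $\fp_s$.
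\end{proof}

Let $Z_I\subset\A\times\Gamma_I$ be the set of pairs $(A,s)$ such that $\fp_s$ is holomorphic in $V_A$. Let $p\colon Z_I\to\A$ be the projection, and let $Z_O^+$ be the part of $Z_O$ lying over $\Gamma_O^+$.

\begin{lemma}\label{fredholm}
The space $Z_I$ is a separable Hilbert manifold and an affine bundle over $\Gamma_I$. The map $p$ is smooth and Fredholm. At $(A,s)$, its derivative has the same kernel and cokernel as $\dbar_A$ acting on invariant sections of $V/\fp_s$, and its index is $-(2e(s)-\chi D_I)$.
\end{lemma}

\begin{proof}
The set $Z_I$ is the zero set of $(A,s)\mapsto\dbar_As$. This is a smooth section of the Hilbert bundle whose fiber consists of the invariant $L^2_1$ forms of type $(0,1)$ with values in $V/\fp_s$. Changing $A$ by a form $a$ changes $\dbar_As$ by the image of $a^{0,1}$. So the section is affine and surjective in $A$, which proves the first statement. At a zero, its linearization in $s$ is $\dbar_A$ on $V/\fp_s$. This gives the kernel and cokernel of $dp$, and the index follows from~\eqref{RR}.
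\end{proof}

In particular $p$ has index $-d_O$ on $Z_O^+$.

\begin{lemma}\label{compact}
Suppose that $A_j\to A$ and that $s_j\in\Gamma_O$ destabilizes $A_j$. Then there is a section $s\in\Gamma_O$ destabilizing $A$ such that, if $e(s)=e_O$, a subsequence of the $s_j$ converges to $s$. In particular, $Y$ is closed.
\end{lemma}

\begin{proof}
We work on one component of $M$; if there is another, everything extends to it by $\tau$. Put $D=D_O$. The map $\fp\mapsto\det\fu$ embeds each flag variety as a closed subvariety of $\mathbb P(\Lambda^DV_x)$.

Let $\delta$ be the degree of $\det\fu_s$ on our component for $s\in\Gamma_O^+$. Since $e(s_j)\ge e_O$, we can twist $\det\fu_{s_j}$ down at a point to get a line bundle $L_j$ of degree $\delta$, with a non-zero holomorphic map $\psi_j\colon L_j\to\Lambda^DV_{A_j}$. The Picard variety is compact. So after passing to a subsequence, the $L_j$ are given by a convergent sequence of smooth $\dbar$--operators on one Hermitian line bundle.

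Normalize $\|\psi_j\|_{L^2}=1$. The elliptic estimate bounds $\psi_j$ in $L^2_2$, so a subsequence converges in $L^2$. The same estimate applied to differences gives convergence in $L^2_2$, and hence uniform convergence. The limit $\psi$ is a non-zero holomorphic map into $\Lambda^DV_A$.

The saturation of the image of $\psi$ is a line subbundle whose degree is $\delta$ plus the number of zeros of $\psi$. Away from these zeros it is the limit of the $\det\fu_{s_j}$. By continuity it equals $\det\fu_s$ for a holomorphic section $s\in\Gamma_O$, and $e(s)\ge e_O$. If equality holds then $\psi$ has no zeros, so $s_j\to s$ in $L^2_2$. The last assertion follows from Lemma~\ref{canonical}(1), as there are finitely many orbits.
\end{proof}

\section{Connectivity of the space of central Yang--Mills connections}\label{conn}

We say that a subset of a separable Hilbert manifold has \emph{codimension at least $k$} if it is covered by the images of countably many smooth Fredholm maps of index $\le-k$, each defined on a separable Hilbert manifold.

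\begin{lemma}\label{general}
If $B\subset X$ is closed and has codimension at least $k$, then the pair $(X,X\setminus B)$ is $(k-1)$--connected.
\end{lemma}

\begin{proof}
Let $u$ be a smooth map from a disc of dimension less than $k$ to $X$, sending the boundary into $X\setminus B$. Suppose first that $u$ takes values in a chart. For each of the Fredholm maps $h$, the map $(y,x)\mapsto h(y)-u(x)$ has negative index. Its image is meager by the Sard--Smale theorem~\cite{Smale}. So there are arbitrarily small translates of $u$ which miss $B$.

In general, cover $u^{-1}(B)$ by finitely many small interior cubes, and translate on each in turn using a cut-off function. Since $B$ is closed, sufficiently small translations do not undo the earlier steps.
\end{proof}

By Lemmas~\ref{canonical}(1), \ref{fredholm} and~\ref{compact}, $Y$ is closed of codimension at least $d$. Therefore
\begin{equation}\label{lower}
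\Ass\text{ is $(d-2)$--connected.}
\end{equation}
To go further, we discard the part of $Y$ where it fails to be a manifold. The following number will bound the codimension of that part.

\begin{definition}
Let $r_O$ be the least of $2n_O$ and the numbers $2-\chi(D_{O\cup O'}-D_O)$, for orbits $O'\ne O$. We set $d'=\min_O(d_O+r_O)$.
\end{definition}

Since $\chi\le0$, we have $d'\ge d+2$.

Let $U\subset\A$ consist of $\Ass$, together with those $A$ which have exactly one destabilizing section $s$ (of any type), where moreover $s$ lies in some $\Gamma_O^+$ and $dp$ is injective at $(A,s)$. Put $S_O=Z_O^+\cap p^{-1}(U)$.

\begin{proposition}\label{structure}
\begin{enumerate}
\item The set $U$ is open. The map $p$ embeds the $S_O$ as disjoint closed submanifolds of $U$, of codimensions $d_O$, whose union is $Y\cap U$.
\item The set $\A\setminus U$ has codimension at least $d'$.
\item The set $Z_O^+\setminus S_O$ has codimension at least $d'-d_O$ in $Z_O^+$.
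\end{enumerate}
\end{proposition}

\begin{proof}
(1) We know that $\Ass$ is open. Let $A\in Y\cap U$, with destabilizing section $s\in\Gamma_O^+$. Choose a neighborhood $N$ of $(A,s)$ in $Z_O^+$ on which $p$ is an embedding.

We claim that for $A'$ near $A$, every destabilizing pair $(A',s')$ lies in $N$. Otherwise there are destabilizing pairs $(A_j,s_j)\notin N$, all of one type, with $A_j\to A$. The section provided by Lemma~\ref{compact} must be $s$, so a subsequence converges to $(A,s)$, a contradiction. Thus a neighborhood of $A$ lies in $U$, and in this neighborhood $Y$ coincides with $p(N)$. Since $Y$ is closed, (1) follows.

(2) Let $B$ be the union of the images under $p$ of two kinds of components. The first are the components of the $Z_O$ with $e>e_O$. There $e\ge e_O+n_O$ by Lemma~\ref{components}, so the index is at most $-(d_O+2n_O)$. The second are the components of the $Z_{O\cup O'}$ on which $0<e(s)<e(t)$, where $s\in\Gamma_O$ is the image of $t\in\Gamma_{O\cup O'}$. There $e(t)\ge e_O+1$, so the index is at most
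$$-(2e_O+2-\chi D_{O\cup O'})\le-(d_O+r_O).$$
Hence $B$ has codimension at least $d'$.

Suppose $A\notin B$. Every section destabilizing $A$ then lies in some $\Gamma_O^+$, and has a semi-stable Levi quotient by Lemma~\ref{canonical}(3). By Lemma~\ref{canonical}(2) there is at most one such section, and $dp$ is injective there. So $A\in U$.

(3) Consider first the pairs in $Z_O^+$ whose Levi quotient is not semi-stable. By Lemma~\ref{canonical}(3), they are covered by the forgetful maps $Z_{O\cup O'}\to Z_O^+$ on components with $e(t)>e_O$. These maps commute with $p$. So they are Fredholm, of index at most $-r_O\le-(d'-d_O)$.

At all other pairs $p$ is an immersion, by Lemma~\ref{canonical}(2). Cover these pairs by countably many open sets $N\subset Z_O^+$, each with an open set $N'\subset\A$ containing $p(N)$ and a submersion $r\colon N'\to N$ satisfying $r\circ p=\mathrm{id}$. Then $r$ is Fredholm of index $d_O$, and $N\setminus S_O\subset r(N'\setminus U)$. By (2), this set has codimension at least $d'-d_O$.
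\end{proof}

\begin{theorem}\label{homology}
For all $i\le d'-2$ there is an isomorphism
$$\widetilde H_{i-1}(\Cmin(P);\Z)\cong\bigoplus_O H_{i-d_O}(\Gamma_O^+;\Z^w).$$
\end{theorem}

\begin{proof}
By Lemma~\ref{general} and Proposition~\ref{structure}(2), the space $U$ is $(d'-2)$--connected. So $\widetilde H_{i-1}(\Ass)\cong H_i(U,\Ass)$ for $i\le d'-2$.

The closed submanifolds $p(S_O)\subset U$ have disjoint tubular neighborhoods~\cite[Section IV.5]{Lang}. By Lemma~\ref{fredholm}, the orientation system of the normal bundle of $p(S_O)$ is the pullback of $\Z^w$. Excision and the Thom isomorphism give
$$H_i(U,\Ass)\cong\bigoplus_O H_{i-d_O}(S_O;\Z^w).$$
By Lemma~\ref{general} and Proposition~\ref{structure}(3), the pair $(Z_O^+,S_O)$ is $(d'-d_O-1)$--connected. So in degrees up to $d'-d_O-2$ we may replace $S_O$ by $Z_O^+$, which is homotopy equivalent to $\Gamma_O^+$. Proposition~\ref{retract} completes the proof.
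\end{proof}

When $d=2$, one more fact is needed to pass from homology to homotopy.

\begin{lemma}\label{abelian}
The group $\pi_1\Cmin(P)$ is abelian.
\end{lemma}

\begin{proof}
The bundle $\fa$ is a sum of direct images of bundles of simple Lie algebras over finite connected coverings of $\Sigma$, and its space of flat connections is the corresponding product. So we may assume that $\fg$ is simple. By~\eqref{lower} we may also assume $d=2$.

Then $\chi=0$ and $e_O=1$ for some $O$, that is, $\langle\varpi_O,z\rangle\equiv1/n_O\pmod\Z$. Outside type $A$ this is impossible, since Table~\ref{data} shows that $n_O$ exceeds the exponent of the center of the simply connected group. In type $A_{n-1}$, it rules out orbits with two elements, for which $\varpi_O$ lies in the root lattice. So $O=\{i\}$ with $i$ prime to $n$, and $z$ corresponds to a generator $\zeta$ of the center of $SU(n)$. If $n>2$ then $i\ne n-i$, so in every case $\pi_1\Sigma$ acts trivially on $\Delta$. This means that $\varphi=\iota^{w_1}$.

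Let $\theta$ be the pinned automorphism of $SU(n)$ inducing $\iota$. Let $\G_0$ be the group of based sections of the bundle of groups $SU(n)$ associated to $\fa$. It is connected, because $SU(n)$ is $2$--connected. Off the regluing disc, the structure group of $\fa$ lifts to $SU(n)\rtimes\langle\theta\rangle$. Taking holonomy, as in~\cite[Section 3]{RamrasAS}, makes the space of flat connections a principal $\G_0$--bundle over
\begin{align*}
X&=\{(a,b)\in SU(n)\times SU(n): aba^{-1}=\zeta b\}&&\text{for the torus,}\\
X&=\{(a,b)\in SU(n)\theta\times SU(n): aba^{-1}=\zeta b^{-1}\}&&\text{for the Klein bottle.}
\end{align*}
Thus $\pi_1\Cmin(P)$ is a central extension of $\pi_1X$, and it suffices to show that $\pi_1X$ is cyclic.

Since $\theta(b)$ is conjugate to $b^{-1}$, in both cases the spectrum of $b$ is invariant under multiplication by $\zeta$. So $b$ lies in a single conjugacy class, and its centralizer is a maximal torus $T$. Hence $X\cong SU(n)\times_TaT$, with $T$ acting on $aT$ by conjugation, and $\pi_1X$ is the cokernel of $1-a$ on $\pi_1T$. Now $a$ acts on $\pi_1T$ as plus or minus an $n$--cycle, and $\pi_1T$ is generated by one element as a module over this cycle. So the cokernel is cyclic.
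\end{proof}

\begin{theorem}\label{main}
Let $G$ be a compact Lie group with non-abelian identity component, and let $P$ be a principal $G$--bundle over a closed, connected surface with $\chi\le0$. With $d_O$ and $d$ as in Definition~\ref{def}, the space $\Cmin(P)$ is precisely $(d-2)$--connected, and
$$\pi_{d-1}\Cmin(P)\cong\bigoplus_{O\,:\,d_O=d}\Lambda_O,$$
where $\Lambda_O=\Z/2$ if $n_O$ is odd and $\Sigma_O$ is non-orientable, and $\Lambda_O=\Z$ otherwise.
\end{theorem}

\begin{proof}
The space is $(d-2)$--connected by~\eqref{lower} and Proposition~\ref{retract}. The Hurewicz theorem, together with Lemma~\ref{abelian} if $d=2$, identifies $\pi_{d-1}$ with $H_{d-1}$. Since $d\le d'-2$, Theorem~\ref{homology} applies with $i=d$ and gives $\bigoplus_{d_O=d}H_0(\Gamma_O^+;\Z^w)$. Each $\Gamma_O^+$ is connected, so the summand is $\Z$ if $w=0$ and $\Z/2$ otherwise. By Lemma~\ref{orient} it is $\Lambda_O$. In particular $\pi_{d-1}\neq0$.
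\end{proof}

\section{Explicit formulas}\label{explicit}

For a $U(n)$--bundle of Chern number $k$ over an orientable surface of genus $g$, the orbits are single nodes and
$$d_{\{i\}}=2[-ki]_n+2(g-1)\,i(n-i).$$
These are the codimensions minimized in~\cite{Ramras}. Theorem~\ref{main} adds that $\pi_{d-1}$ is free abelian, with one generator for each $i$ attaining the minimum. The non-orientable case comes out as follows.

\begin{corollary}\label{unitary}
Let $P$ be a $U(n)$--bundle, $n\ge2$, over a non-orientable surface with $\ell=-\chi\ge0$, and let $k=c_1(P)\in\Z/2$.

If $\ell=0$, then $d=n+1$ for $n$ odd, $d=n$ for $n$ even and $k$ odd, and $d=n+2$ for $n$ and $k$ even. If $\ell\ge1$, then $d=2n-2+\ell(2n-3)$, except in the following cases.
$$\begin{array}{c|c|c|c|c|c|c}
n&2&4&4&5&6&8\\ \hline
&k+\ell\text{ even}&k\text{ odd}&k\text{ even},\ \ell\ge3&\ell=1&k+\ell\text{ odd}&k\text{ odd},\ \ell=1\\ \hline
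d&\ell+4&4\ell+4&4\ell+8&14&9\ell+6&24
\end{array}$$
The group $\pi_{d-1}\Cmin(P)$ is $\Z^2$ when $(n,\ell)$ is $(5,2)$ or $(7,1)$, when it is $(4,2)$ or $(10,1)$ and $k$ is even, and when it is $(8,2)$ and $k$ is odd. In all other cases it is $\Z$.
\end{corollary}

\begin{proof}
For $O=\{i,n-i\}$ with $i<n/2$, the covering $\Sigma_O$ is orientable. Also $\varpi_O$ lies in the root lattice, so $e_O=n_O$ and
$$d_O=F(i):=2(n-i)+\ell\,i(2n-3i).$$
If $n=2m$ there is one more orbit $\{m\}$. Here $n_O=n$ is even and $e_O\equiv m(k+\ell m)\pmod n$. So $d_{\{m\}}=\ell m^2+n$ if $k+\ell m$ is odd, and $d_{\{m\}}=\ell m^2+2n$ otherwise. Every $\Lambda_O$ is $\Z$.

For $\ell=0$ the function $F$ is decreasing, and the claim follows. For $\ell\ge1$ it is strictly concave, so we need only compare $F(1)$ with $F(\lfloor(n-1)/2\rfloor)$ and $d_{\{m\}}$.

If $n\ge11$, then $F(1)$ is strictly the smallest. Indeed it has the least coefficient of $\ell$. At $\ell=1$, the required inequalities reduce to $(n-3)(n-7)>0$ for odd $n$, and to $(n-4)^2>0$ and $(n-2)(n-10)>0$ for even $n$. For $n\le10$, comparing these (at most three) linear functions of $\ell$ gives the stated list.
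\end{proof}

\begin{example}
Let $G$ be simply connected and exceptional, so that $z=0$. Over an orientable surface of genus $g\ge2$ we have $e_O=n_O$, and Table~\ref{data} gives
$$\begin{array}{c|ccccc}
G&G_2&F_4&E_6&E_7&E_8\\ \hline
d&10g-4&30g-14&32g-8&54g-18&114g-56\\
\pi_{d-1}&\Z&\Z&\Z^2&\Z&\Z
\end{array}$$
Now let $\Sigma$ be non-orientable, with $\ell=-\chi\ge1$. Except for $E_7$, the coweight $\rho^\vee$ lies in the coroot lattice, so again $e_O=n_O$. We find $d=5\ell+6$ for $G_2$ and $d=57\ell+58$ for $E_8$, with $\pi_{d-1}=\Z/2$ in both cases. For $E_6$ and $\ell=2$, we find $d=64$ and $\pi_{63}=\Z\oplus\Z/2$. For $F_4$ and $\ell=1$, the values $30$ and $31$ both occur among the $d_O$, and $\pi_{29}=\Z/2$.
\end{example}

\begin{example}
Let $P$ be any $O(n)$--bundle with $n\ge17$, and let $\chi<0$. We may take $z$ to be a loop in $SO(n)$. Then $e_O=n_O$, except that for a single spin node we only have $e_O\ge n_O/2$. By Table~\ref{data} and concavity as above, the minimum is attained only at $O=\{1\}$. So $d=(n-2)(2-\chi)$. The group $\pi_{d-1}$ is $\Z/2$ if $n$ is odd and $\Sigma$ is non-orientable, and it is $\Z$ otherwise.
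\end{example}

\begin{example}
The range in Theorem~\ref{homology} can be long. Let $P$ be the trivial $U(n)$--bundle, $n\ge4$, over an orientable surface of genus $g\ge2$. Then $d'\ge d+2n-2$, and $d_{\{i\}}\ge d+2n-6$ for $1<i<n-1$. For $i=1$ and $i=n-1$, the space $\Gamma^+_{\{i\}}$ is a component of $\Map(\Sigma,\C P^{n-1})$. It has the homology of a component of $\Map(\Sigma,\C P^\infty)$ through degree $2n-4$. Hence
$$H_{d-1+j}(\Cmin(P);\Z)\cong H_j\big((S^1)^{2g}\times\C P^\infty;\Z\big)^{\oplus2},\qquad 0\le j\le2n-7 .$$
\end{example}

We end by returning to the map $q$. By Theorem~\ref{main}, it is always an isomorphism on $\pi_i$ for $i\le d-2$ and a surjection on $\pi_{d-1}$.

\begin{corollary}\label{gauge}
Suppose that $\Sigma$ is orientable of genus $g\ge2$ and that $\fg$ is simple, with Coxeter number $h$. If $g=2$, assume also that $d>2h$; for $U(n)$ this means $k\not\equiv\pm1\pmod n$. Let $m$ be the number of orbits with $d_O=d$. Then $q$ is surjective on $\pi_d$, and there is an exact sequence
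$$0\to\Z^m\to\pi_{d-1}\big(\Cmin(P)_{h\G(P)}\big)\xrightarrow{\;q_*\;}\pi_{d-1}B\G(P)\to0 .$$
The same holds for the based gauge group.
\end{corollary}

\begin{proof}
A non-zero nilradical contains a root of each height from $1$ to $h-1$. So $d\ge2+2(g-1)(h-1)$, and thus $d>2h$ in all the cases considered. The groups $\pi_iG$ are finite for $i\ge2h$. By induction over the cells of $\Sigma$, the group $\pi_dB\G(P)=\pi_{d-1}\G(P)$ is finite, and likewise for the based gauge group. The boundary map from this group to $\pi_{d-1}\Cmin(P)=\Z^m$ is therefore zero. The result follows from the long exact sequence of $q$.
\end{proof}

When $\Cmin(P)$ consists of flat connections, its quotient by the based gauge group is a component of $\Hom(\pi_1\Sigma,G)$. In that case, under the hypotheses of Corollary~\ref{gauge}, the first homotopy group on which $\Hom(\pi_1\Sigma,G)\to\Map_*(\Sigma,BG)$ fails to be an isomorphism is $\pi_{d-1}$, and the kernel there is $\Z^m$.

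\begin{thebibliography}{99}

\bibitem{AB} M. F. Atiyah and R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A 308 (1983), 523--615.

\bibitem{BH} I. Biswas and Y. I. Holla, \emph{Harder--Narasimhan reduction of a principal bundle}, Nagoya Math. J. 174 (2004), 201--223.

\bibitem{CGK} R. L. Cohen, S. Galatius and N. Kitchloo, \emph{Universal moduli spaces of surfaces with flat bundles and cobordism theory}, Adv. Math. 221 (2009), 1227--1246.

\bibitem{Dask} G. D. Daskalopoulos, \emph{The topology of the space of stable bundles on a compact Riemann surface}, J. Differential Geom. 36 (1992), 699--746.

\bibitem{FM1} R. Friedman and J. W. Morgan, \emph{On the converse to a theorem of Atiyah and Bott}, arXiv:math/0006086.

\bibitem{FM2} R. Friedman and J. W. Morgan, \emph{Holomorphic principal bundles over elliptic curves II: the parabolic construction}, arXiv:math/0006174.

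\bibitem{GZ} P. Georgieva and A. Zinger, \emph{The moduli space of maps with crosscaps: Fredholm theory and orientability}, arXiv:1301.1074.

\bibitem{HS} S. Helmke and P. Slodowy, \emph{On unstable principal bundles over elliptic curves}, Publ. Res. Inst. Math. Sci. 37 (2001), 349--395.

\bibitem{HL1} N.-K. Ho and C.-C. M. Liu, \emph{Yang--Mills connections on nonorientable surfaces}, Comm. Anal. Geom. 16 (2008), 617--679.

\bibitem{HL2} N.-K. Ho and C.-C. M. Liu, \emph{Yang--Mills connections on orientable and nonorientable surfaces}, Mem. Amer. Math. Soc. 202 (2009).

\bibitem{HLR} N.-K. Ho, C.-C. M. Liu and D. A. Ramras, \emph{Orientability in Yang--Mills theory over nonorientable surfaces}, arXiv:0810.4882.

\bibitem{Lang} S. Lang, \emph{Fundamentals of differential geometry}, Springer, 1999.

\bibitem{MS} D. McDuff and D. Salamon, \emph{$J$--holomorphic curves and symplectic topology}, Amer. Math. Soc., 2004.

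\bibitem{Rade} J. R{\aa}de, \emph{On the Yang--Mills heat equation in two and three dimensions}, J. Reine Angew. Math. 431 (1992), 123--163.

\bibitem{RamrasAS} D. A. Ramras, \emph{Yang--Mills theory over surfaces and the Atiyah--Segal theorem}, Algebr. Geom. Topol. 8 (2008), 2209--2251.

\bibitem{Ramras} D. A. Ramras, \emph{The Yang--Mills stratification for surfaces revisited}, arXiv:0805.2587.

\bibitem{Smale} S. Smale, \emph{An infinite dimensional version of Sard's theorem}, Amer. J. Math. 87 (1965), 861--866.

\end{thebibliography}

\end{document}
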